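# Optimal fidelity-dissipation relations for driven quantum gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noise lowers the fidelity of a quantum gate and also produces entropy. We determine how little entropy production $\Sigma$ is compatible with a given average gate error $r$, for arbitrary driving and Markovian noise with local detailed balance. First, we strengthen the fidelity-dissipation relation of Van Vu, Kuwahara, and Saito by a factor that grows as $\ln(1/r)$. The new relation implies theirs for all parameters and is asymptotically an equality for every weakly damped gate. Second, we remove the noise strength from the relation, as had previously been done for thermal relaxation. In dimension $d$, the least dissipation differs from $w\ln(1/w)$ by at most $w\ln4$, where $w$ is an explicit function that is close to $r$ for small errors and saturates near $1/d$. This reveals a threshold at $\Sigma\simeq(\ln d)/d$. Below it the error is $O(1/d)$, while above it the fidelity can approach its minimum possible value. For a qubit under infinite-temperature noise, we find the least dissipation exactly.

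## I. Introduction

A quantum gate in contact with an environment makes errors, and it also produces entropy. The error is routinely measured in the laboratory, whereas the entropy production is hard to access. A general inequality between the two turns a fidelity measurement into an estimate of dissipation, and a dissipation budget into a guarantee of accuracy.

Van Vu, Kuwahara, and Saito [1] obtained such an inequality for arbitrarily driven Markovian gates:

$$
\mathcal F+\sqrt{\gamma\Sigma/2}\ge1. \tag{1}
$$

Here $\mathcal F$ is the average fidelity, $\Sigma$ the average entropy production, and $\gamma$ the integrated noise strength. For thermal relaxation they also derived $\mathcal Fe^\Sigma\ge1$ from a bound of Van Vu and Hasegawa [2]. Other studies have treated the error at first order in the noise [3,4], the dependence of dissipation on the input state [5], the cost of erasure and cooling [6], and dissipation in the classical controller [7]. To our knowledge, none of them improves Eq. (1). That relation leaves two questions open. It is not known how close it comes to the true dissipation. It also becomes empty as $\gamma\to\infty$, so it does not tell us whether small dissipation alone guarantees an accurate driven gate.

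This paper answers both questions. We show that the constant $2$ in Eq. (1) can be replaced by a function that diverges logarithmically at high fidelity [Eqs. (6) and (7)], and that the result is asymptotically exact. We then eliminate $\gamma$ for arbitrary driving [Eq. (9)] and construct protocols that match the resulting bound in every dimension and at every fidelity [Eq. (10)]. Finally, we show that the two relations together are optimal up to a universal constant over a wide range of fixed noise strengths [Eq. (12)].

## II. Setup

We use the model of Ref. [1]. A gate acts on $N$ qubits, with dimension $d=2^N$, for a time $\tau$. Its target is the unitary $U_g$ generated by a Hamiltonian $H_t$. The actual state obeys

$$
\dot\varrho_t=-i[H_t,\varrho_t]+\sum_c\mathcal D[L_c(t)]\varrho_t,\qquad
\mathcal D[L]\varrho=L\varrho L^\dagger-\tfrac12\{L^\dagger L,\varrho\}. \tag{2}
$$

The jump operators are paired by an involution $c\mapsto c'$ and satisfy local detailed balance,

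$$
L_c=e^{s_c/2}L_{c'}^\dagger,\qquad s_{c'}=-s_c. \tag{3}
$$

Hermitian operators are included through $c'=c$ and $s_c=0$. All time dependence is piecewise continuous and otherwise arbitrary.

Let $\mathbb E$ denote the Haar average over pure inputs $\varrho_0=\varphi=|\varphi\rangle\langle\varphi|$, and let $S$ be the von Neumann entropy. The fidelity and the dissipation are

$$
\mathcal F=\mathbb E\langle\varphi|U_g^\dagger\varrho_\tau U_g|\varphi\rangle,\qquad
\Sigma=\mathbb E\Big[S(\varrho_\tau)-S(\varrho_0)+\int_0^\tau\! dt\sum_cs_c\operatorname{tr}L_c\varrho_tL_c^\dagger\Big]. \tag{4}
$$

The error is $r=1-\mathcal F$, which cannot exceed $d/(d+1)$. Writing $\hat L=L-(\operatorname{tr}L/d)\mathbb 1$ for the traceless part of $L$, the noise strength in Eq. (1) is

$$
\gamma=\int_0^\tau dt\,\dot\gamma,\qquad \dot\gamma=\frac1{d+1}\sum_c\|\hat L_c\|_2^2, \tag{5}
$$

where $\|\cdot\|_2$ is the Frobenius norm. We write $h$ for the binary entropy and $(x)_+=\max\{x,0\}$.

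## III. Main results

Our first result is that every gate of the above form satisfies

$$
\int_0^r dx\,\sqrt{\Lambda(x)}\le\sqrt{\gamma\Sigma},\qquad \Lambda(x)=\max\Big\{2,\ \ln\frac1{2x}\Big\}. \tag{6}
$$

Since $\Lambda$ is nonincreasing, it follows that

$$
\boxed{\ \mathcal F+\sqrt{\gamma\Sigma/\Lambda(1-\mathcal F)}\ \ge1.\ } \tag{7}
$$

The proof is given in Appendix A.

Three comments explain the scope of this result. First, Eq. (6) is strictly stronger than Eq. (1) for every $r>0$. It involves the same three quantities and does not depend on the dimension.

Second, it is asymptotically saturated by every gate. Fix a protocol with $\gamma>0$ and multiply all its jump rates by $\lambda\to0$. Then $r=\gamma+O(\lambda^2)$ [3,4], and the heat term in Eq. (4) is $O(\lambda)$. Fano's inequality and the concavity of $h$ give $\mathbb ES(\varrho_\tau)\le h(r)+r\ln(d-1)$. Together with Eq. (7), this yields

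$$
\Sigma=\frac{r^2}{\gamma}\Lambda(r)+O(\lambda)=r\ln\frac1r+O(\lambda).
$$

Thus Eq. (7) captures a fraction of the dissipation that tends to one. The fraction captured by Eq. (1) tends to zero.

Third, the proof starts from the same Cauchy–Schwarz step as Ref. [1], but then uses Lieb's concavity theorem to reduce the problem to two levels. This also closes a gap. Lemma 1 of Ref. [1] equates the squared operator norm of $[L,\varphi]$ with the variance of $L$ in $\varphi$, which fails for non-normal $L$. For $L=|1\rangle\langle0|$ and $\varphi=|1\rangle\langle1|$, the two quantities are $1$ and $0$. Our argument does not use that lemma, so it confirms Eq. (1) for such operators.

We now remove the noise strength. Define

$$
r_0=\frac{2(d-1)}{d(d+1)},\qquad r_*=\frac2{d+12},\qquad
w(r)=\begin{cases}r-r^2/(2r_0),&r\le r_0,\\ r_0/2,&r\ge r_0.\end{cases} \tag{8}
$$

Our second result, proved in Appendix B, is that for arbitrary driving and arbitrary jump operators obeying Eq. (3),

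$$
\Sigma\ge\int_0^rdx\,\Big(1-\frac x{r_*}\Big)_{\!+}\Lambda(x)\ \ge\ w\ln\frac1{4w}. \tag{9}
$$

This bound is optimal up to the constant inside the logarithm. For $0<r<d/(d+1)$, let $\Sigma_{\min}(r)$ be the infimum of $\Sigma$ over all gates with $1-\mathcal F\ge r$. Then, for every $d$ and $r$,

$$
\boxed{\ w\ln\frac1{4w}\ \le\ \Sigma_{\min}(r)\ \le\ w\ln\frac4w.\ } \tag{10}
$$

The protocols that give the upper bound are constructed in Appendix C, and they exist for every target $U_g$. The ratio of the two sides tends to one if $r\to0$ or $d\to\infty$.

The saturation of $w$ means that there is a dissipation threshold. Set

$$
\Sigma_*=\frac{\ln[(d+12)/4]+3/2}{d+12},\qquad \Sigma_Z=\frac1d\sum_{k=1}^{d-1}\frac1k. \tag{11}
$$

The value $\Sigma_*$ is the integral of $(1-x/r_*)\ln(1/2x)$ over $[0,r_*]$. By Eq. (9), $\Sigma<\Sigma_*$ therefore forces $r<r_*$. On the other hand, Appendix C gives gates with $\Sigma\to\Sigma_Z$ and $\mathcal F\to1/(d+1)$. Both $\Sigma_*$ and $\Sigma_Z$ equal $[\ln d+O(1)]/d$.

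The mechanism is the quantum Zeno effect. Dephasing a single level costs $\Sigma_Z$, after which moving that level rotates all the others at vanishing additional cost. Such holonomies are known [8,9], and auxiliary states play a similar role in classical computation [10]. What is new here is that this route to a large error is asymptotically the cheapest.

These results also settle whether the relaxation relation $\mathcal Fe^\Sigma\ge1$ extends to driven gates. It does not, because $\Sigma_Z\le1/2$ and hence $e^{\Sigma_Z}/(d+1)<1$. For $r\ll1/d$, however, Eq. (9) gives $\Sigma\gtrsim r\ln(1/r)$ under any driving, whereas the relaxation relation gives only $\Sigma\gtrsim r$.

*Optimality at fixed noise strength.*—Let $\Sigma_{\min}(r,\bar\gamma)$ be the infimum of $\Sigma$ over gates with $1-\mathcal F\ge r$ and $\gamma\le\bar\gamma$. There is a universal constant $C$ such that, for all $N$, all $0<r\le1/8$, and all $2r\le\bar\gamma\le1/r$,

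$$
\frac\omega9\ln\frac1\omega\le\Sigma_{\min}(r,\bar\gamma)\le C\,\omega\ln\frac1\omega,\qquad
\omega=\max\Big\{\frac{r^2}{\bar\gamma},\ \min\Big(r,\frac1d\Big)\Big\}. \tag{12}
$$

The lower bound follows from Eqs. (7) and (9). In this range, no other relation among $\mathcal F$, $\Sigma$, $\gamma$, and $d$ can improve on that pair by more than a constant factor. The proof is in Appendix C.

## IV. Analytical demonstration

We first consider a single qubit with $s_c=0$ for all $c$. This class contains dephasing, Pauli noise, and infinite-temperature relaxation, with arbitrary time dependence. Within it, the least dissipation is exactly (Appendix D)

$$
\Sigma_{\min}^{s=0}(r)=\int_0^1dz\;h\!\left(\frac{1-\sqrt{1-6w(r)(1-z^2)}}2\right). \tag{13}
$$

For $r<1/3$, the minimum is attained by dephasing along an axis that is fixed in the interaction picture. For $r\ge1/3$, it stays at $1/2$.

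For this dephasing, $\gamma=-\tfrac13\ln(1-3r)$. The table compares the bounds with the exact value, omitting terms that vanish as $r\to0$.

| Relation | $\Sigma/r$ | Value at $r=10^{-4}$ |
|---|---|---|
| Eq. (1) | $\ge2$ | $2.0$ |
| Eq. (7) | $\ge\ln(1/2r)$ | $8.5$ |
| Eq. (9), integral form | $\ge\ln(1/2r)+1$ | $9.5$ |
| Exact, Eq. (13) | $\ln(1/6r)+8/3$ | $10.1$ |

As a second example, take ten qubits and evaluate Eq. (11). Any gate with $\Sigma\le6.8\times10^{-3}$ has $\mathcal F>0.998$, whatever its noise. Yet there are gates with $\Sigma<7.4\times10^{-3}$ and $\mathcal F<0.001$. The threshold is already narrow at this size.

## V. Summary and outlook

We have strengthened the fidelity-dissipation relation by an unbounded factor and shown that the new form is asymptotically exact. We have also determined the least dissipation at a given error, for arbitrary driving, up to a constant inside a logarithm. Small dissipation alone guarantees an accurate gate below a threshold near $(\ln d)/d$, and gives no guarantee above it.

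Two questions remain. We have fixed the constant inside the logarithm only for a qubit with $s_c=0$, and we do not know whether single-level dephasing is exactly optimal in general. In addition, our bounds hold for every $\gamma$, but Eq. (12) proves their optimality at fixed noise strength only in the stated range.

## Appendix A: Proof of the fidelity-dissipation relation (6)

### 1. Interaction picture

Let $U_t$ be the propagator of $H_t$. Replacing each operator $X$ by $U_t^\dagger XU_t$ removes the Hamiltonian and turns the target into the identity. It preserves Eq. (3), $\mathcal F$, $\Sigma$, and $\gamma$. We therefore write

$$
\varrho_t=\mathcal E_t(\varphi),\qquad \dot{\mathcal E}_t=\mathcal L_t\mathcal E_t,\qquad \mathcal L_t=\sum_c\mathcal D[L_c(t)],
$$

and let $r_t=1-\mathbb E\operatorname{tr}\varphi\varrho_t$.

The no-jump propagator is defined by $\dot K_t=-\frac12\sum_cL_c^\dagger L_cK_t$ and $K_0=\mathbb 1$. It is an invertible contraction, and the Dyson series shows that $\mathcal E_t-K_t(\cdot)K_t^\dagger$ is completely positive.

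To avoid zero eigenvalues, precede $\mathcal E_t$ by the channel $\varphi\mapsto(1-\delta)\varphi+\delta\mathbb 1/d$. All outputs are then bounded below by $\delta K_tK_t^\dagger/d>0$. As $\delta\to0$, the initial error tends to zero, while the final error and $\Sigma$ tend to their original values. In Appendices A and B we work at $\delta>0$ and take this limit after integrating over time.

### 2. Entropy production rate

The logarithmic mean is

$$
\Phi(x,y)=\frac{x-y}{\ln(x/y)}=\int_0^1d\theta\,x^\theta y^{1-\theta}.
$$

It is symmetric, nondecreasing in each argument, jointly concave, and homogeneous of degree one. Hence it is superadditive. It is at most the arithmetic mean, so

$$
\Phi(x,y)=\tfrac12(\sqrt x+\sqrt y)\,\Phi(\sqrt x,\sqrt y)\le\tfrac14(\sqrt x+\sqrt y)^2. \tag{A1}
$$

Write $\varrho=\sum_np_n|n\rangle\langle n|$ and $L^c_{mn}=\langle m|L_c|n\rangle$. The entropy production rate for the input $\varphi$ is

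$$
\sigma_\varphi=\sum_{c,m,n}|L^c_{mn}|^2\,p_n\ln\frac{p_n}{e^{-s_c}p_m}.
$$

Symmetrizing under $(c,m,n)\to(c',n,m)$ gives the known form [1,11]

$$
\sigma_\varphi=\frac12\sum_{c,m,n}|L^c_{mn}|^2(p_n-e^{-s_c}p_m)\ln\frac{p_n}{e^{-s_c}p_m}
=\frac12\sum_{c,m,n}\frac{|J^c_{mn}|^2}{\Phi(p_n,e^{-s_c}p_m)}, \tag{A2}
$$

where $J_c=L_c\varrho-e^{-s_c}\varrho L_c$. With $\sigma=\mathbb E\sigma_\varphi$, we have $\Sigma=\int_0^\tau dt\,\sigma$.

### 3. Proof

We prove an inequality that does not refer to the history of the gate. Let $\mathcal E$ be any channel with positive definite outputs $\varrho=\mathcal E(\varphi)$ and error $r$. Let $\{L_c\}$ be any family obeying Eq. (3), with generator $\mathcal L$. We claim that

$$
\big(\mathbb E\operatorname{tr}\varphi\mathcal L\varrho\big)^2\le\frac{\dot\gamma\,\sigma}{\Lambda(r)}. \tag{A3}
$$

Put $X_c=[L_c,\varphi]$. Equation (3) gives $\operatorname{Re}\operatorname{tr}X_{c'}^\dagger L_{c'}\varrho=-e^{-s_c}\operatorname{Re}\operatorname{tr}X_c^\dagger\varrho L_c$. Therefore

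$$
-\operatorname{tr}\varphi\mathcal L\varrho=\sum_c\operatorname{Re}\operatorname{tr}X_c^\dagger L_c\varrho=\frac12\sum_c\operatorname{Re}\operatorname{tr}X_c^\dagger J_c.
$$

By Eq. (A2) and the Cauchy–Schwarz inequality,

$$
(\operatorname{tr}\varphi\mathcal L\varrho)^2\le\tfrac12\sigma_\varphi\,\mathcal A(\varrho), \tag{A4}
$$

where

$$
\mathcal A(\varrho)=\sum_{c,m,n}\Phi(p_n,e^{-s_c}p_m)|X^c_{mn}|^2
=\sum_c\int_0^1d\theta\,e^{-s_c(1-\theta)}\operatorname{tr}X_c\varrho^\theta X_c^\dagger\varrho^{1-\theta}.
$$

Lieb's theorem [12] states that $\varrho\mapsto\operatorname{tr}X\varrho^\theta X^\dagger\varrho^{1-\theta}$ is concave on positive matrices for every $X$ and every $\theta\in[0,1]$. Thus $\mathcal A$ is concave.

Let $Q=\mathbb 1-\varphi$ and $R=Q-\varphi$. Since $X_c=QL_c\varphi-\varphi L_cQ$, we have $RX_cR=-X_c$. It follows that $\mathcal A(R\varrho R)=\mathcal A(\varrho)$. With $F=\operatorname{tr}\varphi\varrho$, concavity now gives

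$$
\mathcal A(\varrho)\le\mathcal A\big(\tfrac12(\varrho+R\varrho R)\big)=\mathcal A(F\varphi+Q\varrho Q).
$$

Define the variance $v(L)=\|QL|\varphi\rangle\|^2$ and put $\bar F=1-F$. The eigenvalues of $Q\varrho Q$ are at most $\bar F$, so

$$
\begin{aligned}
\mathcal A(\varrho)&\le\sum_c\Big[\Phi(F,e^{-s_c}\bar F)\,v(L_c)+\Phi(\bar F,e^{-s_c}F)\,v(L_c^\dagger)\Big]\\
&=\sum_c\Big[\Phi\big(Fv(L_c),\bar Fv(L_{c'}^\dagger)\big)+\Phi\big(\bar Fv(L_c^\dagger),Fv(L_{c'})\big)\Big]\\
&\le2\,\Phi(Fa,\bar Fb).
\end{aligned}
$$

Here $a=\sum_cv(L_c)$ and $b=\sum_cv(L_c^\dagger)$. The second line uses Eq. (3), and the third uses superadditivity. Inserting this into Eq. (A4) and applying Cauchy–Schwarz to the Haar average gives

$$
\big(\mathbb E\operatorname{tr}\varphi\mathcal L\varrho\big)^2\le\sigma\;\mathbb E\,\Phi(Fa,\bar Fb). \tag{A5}
$$

We bound the last factor in two ways, using $\mathbb Ea=\mathbb Eb=\dot\gamma$ from Lemma 1 below. First, Eq. (A1) and $F+\bar F=1$ give $\Phi(Fa,\bar Fb)\le(a+b)/4$. Hence $\mathbb E\Phi\le\dot\gamma/2$.

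Second, if $\{A_i\}$ are Kraus operators of $\mathcal E$, then $\bar F=\sum_iv(A_i)$. Lemma 1 thus gives $\mathbb E\bar Fb\le2r\dot\gamma$. For $r<1/2$, concavity and monotonicity of $\Phi$ yield

$$
\mathbb E\,\Phi(Fa,\bar Fb)\le\Phi(\dot\gamma,2r\dot\gamma)\le\frac{\dot\gamma}{\ln(1/2r)}.
$$

The two estimates prove Eq. (A3).

Along the evolution, $\dot r_t=-\mathbb E\operatorname{tr}\varphi\mathcal L_t\varrho_t$. Therefore

$$
\sqrt{\Lambda(r_t)}\;|\dot r_t|\le\sqrt{\dot\gamma\,\sigma}. \tag{A6}
$$

Integrating over time and using $\int dt\,\sqrt{\dot\gamma\sigma}\le\sqrt{\gamma\Sigma}$ proves Eq. (6). ∎

**Lemma 1.** *For all matrices $A$ and $B$,*

$$
\mathbb Ev(A)=\frac{\|\hat A\|_2^2}{d+1},\qquad \mathbb E\,v(A)v(B)\le2\,\mathbb Ev(A)\,\mathbb Ev(B).
$$

*Proof.* By Cauchy–Schwarz it suffices to treat $B=A$. We may take $A$ traceless, since $v$ is unchanged by adding multiples of the identity. We use the standard formula

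$$
\mathbb E\varphi^{\otimes k}=\frac1{d_k}\sum_{\pi\in S_k}P_\pi,\qquad d_k=d(d+1)\cdots(d+k-1),
$$

where $P_\pi$ permutes the tensor factors. Put $n=\|A\|_2^2$, $x=\|A^\dagger A\|_2^2$, and $y=\|A^2\|_2^2$, and let $\langle\cdot\rangle$ denote the expectation in $\varphi$. Since $v(A)=\langle A^\dagger A\rangle-|\langle A\rangle|^2$, we get $\mathbb Ev=n/d-n/d_2=n/(d+1)$. Likewise,

$$
\mathbb E\langle A^\dagger A\rangle^2=\frac{n^2+x}{d_2},\qquad
\mathbb E\langle A^\dagger A\rangle|\langle A\rangle|^2=\frac{n^2+x+y}{d_3},\qquad
\mathbb E|\langle A\rangle|^4=\frac{2n^2+2x+4y+|\operatorname{tr}A^2|^2}{d_4}.
$$

Combining these gives

$$
d_4\,\mathbb Ev^2=(d+1)(d+2)(n^2+x)-2(d+1)y+|\operatorname{tr}A^2|^2.
$$

Now $x\le n^2$ and $|\operatorname{tr}A^2|^2\le dy$. Hence $\mathbb Ev^2\le2n^2/[d(d+3)]\le2n^2/(d+1)^2$. ∎

## Appendix B: Proof of the relation (9) for arbitrary noise strength

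The idea is that, while the error is small, noise necessarily produces entropy. The obstacle is that the trace parts of the jump operators act as a Hamiltonian (see, e.g., Ref. [13]), which can rotate the state back toward the target. We remove this effect by a shift.

At a fixed time, define

$$
m_c=\operatorname{tr}[L_c\,\mathcal E_t(\mathbb 1/d)],\qquad \check L_c=L_c-m_c\mathbb 1.
$$

The family $\{\check L_c\}$ obeys Eq. (3) with the same $s_c$ and has the same $\dot\gamma$. Evaluate its rate $\check\sigma$ on the same states $\varrho_t$. Only the terms with $m=n$ in Eq. (A2) change, and

$$
\mathbb E\sum_np_n|L^c_{nn}-m_c|^2=\mathbb E\sum_np_n|L^c_{nn}|^2-|m_c|^2.
$$

Therefore

$$
\check\sigma=\sigma-\frac12\sum_cs_c(1-e^{-s_c})|m_c|^2\le\sigma.
$$

Let $\eta(x)=(1-x/r_*)_+$. Applying Lemma 2 below and then Eq. (A3) to the shifted family gives $\eta(r_t)^2\dot\gamma^2\le\dot\gamma\check\sigma/\Lambda(r_t)$. Hence

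$$
\sigma\ge\eta(r_t)^2\Lambda(r_t)\,\dot\gamma. \tag{B1}
$$

Combining this with Eq. (A6) for the original family eliminates $\dot\gamma$:

$$
\eta(r_t)\Lambda(r_t)\,|\dot r_t|\le\eta(r_t)\sqrt{\Lambda(r_t)\dot\gamma\sigma}\le\sigma.
$$

Integration over time proves the first inequality in Eq. (9).

For the second, let $w_*(x)=\int_0^x\eta$. On $[0,r_*]$ we have $x\le2w_*(x)$, and so $\Lambda(x)\ge\ln[1/4w_*(x)]$. Writing $w_*=w_*(r)$, we obtain

$$
\int_0^rdx\,\eta\Lambda\ge\int_0^{w_*}du\,\ln\frac1{4u}=w_*\ln\frac e{4w_*}. \tag{B2}
$$

Next, $1/r_*-1/r_0=5-1/(d-1)$ lies in $[4,5)$. In particular $r_*<r_0$ and $w_*\le w\le1/6$. For $r\le r_*$,

$$
\frac1{w_*}-\frac1w=\frac1{2r_*-r}-\frac1{2r_0-r}\le\frac2{r_*}-\frac2{r_0}\le10.
$$

The same bound holds for $r>r_*$, because then $w_*=r_*/2$ and $w\le r_0/2$. With $z=10w$, the right side of Eq. (B2) is thus at least

$$
\frac w{1+z}\ln\frac e{4w}=w\ln\frac e{4w}-\frac{wz}{1+z}\Big(1+\ln\frac5{2z}\Big)\ge w\ln\frac1{4w}.
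$$

The last step uses $\ln(5/2z)\le5/(2ez)<1/z$. ∎

**Lemma 2.** *Let $\mathcal E$ be a channel with error $r\le r_*$. For any matrix $L$, put $\check L=L-\operatorname{tr}[L\mathcal E(\mathbb 1/d)]\mathbb 1$. Then*

$$
Y:=-\mathbb E\operatorname{tr}\varphi\,\mathcal D[\check L]\mathcal E(\varphi)\ge\Big(1-\frac r{r_*}\Big)\frac{\|\hat L\|_2^2}{d+1}.
$$

*Proof.* The case $\hat L=0$ is trivial, so normalize $\|\hat L\|_2=1$. By a unitary mixing, choose Kraus operators of $\mathcal E$ with $\operatorname{tr}A_0=df\ge0$ and $\operatorname{tr}A_i=0$ for $i\ge1$. Put $\epsilon=1-f^2$. Then $\sum_i\|\hat A_i\|_2^2=d\epsilon$, and Lemma 1 gives $r=d\epsilon/(d+1)$.

The second Haar moment, together with $\operatorname{tr}\mathcal D[\check L]\mathcal E(\mathbb 1)=0$, gives

$$
d(d+1)Y=df\operatorname{Re}\operatorname{tr}\check L^\dagger\check LA_0-\sum_i|\operatorname{tr}\check LA_i|^2.
$$

Write $\check L=\hat L-\mu\mathbb 1$, where $\mu=\operatorname{tr}\hat L[\mathcal E(\mathbb 1)-\mathbb 1]/d$. On expanding, the terms in $|\mu|^2$ cancel, leaving

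$$
(d+1)Y=f\operatorname{Re}\operatorname{tr}\hat L^\dagger\hat LA_0-\frac1d\sum_i|\operatorname{tr}\hat L\hat A_i|^2
+f\operatorname{Re}\big[\mu^*\operatorname{tr}\hat L(\hat A_0-\hat A_0^\dagger)\big]. \tag{B3}
$$

We estimate the three terms in turn.

The Hermitian part of $A_0$ is at most $\mathbb 1$ and has trace $df$. Its least eigenvalue is therefore at least $1-d(1-f)$. So the first term is at least

$$
f[1-d(1-f)]=1-\epsilon\,\frac{1+df}{1+f}\ge1-\frac{d+1}2\,\epsilon.
$$

The second term is at least $-\epsilon$ by Cauchy–Schwarz.

For the third, note that $\mathcal E(\mathbb 1)-\mathbb 1=\sum_i\hat A_i\hat A_i^\dagger-\sum_i\hat A_i^\dagger\hat A_i$. This is a difference of two positive matrices, each of trace $d\epsilon$. Its Frobenius norm is thus at most $\sqrt2\,d\epsilon$, so $|\mu|\le\sqrt2\,\epsilon$. Since $\|\hat A_0\|_2\le\sqrt{d\epsilon}$, the third term is at least $-2\epsilon\sqrt{2d\epsilon}$.

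Using $d\epsilon=(d+1)r\le2(d+1)/(d+12)$, we find

$$
(d+1)Y\ge1-r\,\frac{d+1}d\left[\frac{d+3}2+4\sqrt{\frac{d+1}{d+12}}\,\right].
$$

The coefficient of $r$ is at most $(d+12)/2$ if and only if $64(d+1)^3\le(8d-3)^2(d+12)$. This reads $528d^2-759d+44\ge0$, which holds for $d\ge2$. ∎

## Appendix C: Proof of the optimality statements (10) and (12)

The lower bound in Eq. (10) follows from Eq. (9), whose integral is nondecreasing in $r$. For the upper bounds, each protocol has a single Hermitian jump operator, so $\Sigma=\mathbb ES(\varrho_\tau)$. We specify it in the interaction picture. Conjugating with $U_t$ realizes it for any target, and time can be rescaled to any $\tau$. In this appendix, $P=|0\rangle\langle0|$ and $Q=\mathbb 1-P$.

### 1. Dephasing a single level

Take $L=\sqrt\Gamma P$, and put $\lambda=e^{-\Gamma\tau/2}$ and $x=|\langle0|\varphi\rangle|^2$. The output is supported on the span of $P|\varphi\rangle$ and $Q|\varphi\rangle$. Its infidelity is $2(1-\lambda)x(1-x)$, and its two eigenvalues have product $u=(1-\lambda^2)x(1-x)$. Since $\mathbb E\,x(1-x)=r_0/2$, we obtain

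$$
r=r_0(1-\lambda),\qquad \mathbb Eu=w(r).
$$

By Lemma 3 below and Jensen's inequality,

$$
\Sigma\le\mathbb E\,u\ln(4/u)\le w\ln(4/w).
$$

This proves Eq. (10) for $r<r_0$.

At $\lambda=0$ the entropy is $h(x)$. Averaging with the density $(d-1)(1-x)^{d-2}$ gives

$$
\mathbb Eh(x)=\frac1d\sum_{k=2}^d\frac1k+\frac{d-1}{d^2}=\Sigma_Z.
$$

The same Jensen bound shows that $\Sigma_Z\le w(r_0)\ln[4/w(r_0)]$.

### 2. Moving the dephased level

Work in dimension $M$, with $1\le n\le M-1$ and $T=n\pi/2$. Define $W_t$ by $W_0=\mathbb 1$ and

$$
\dot W_t=\big(|j+1\rangle\langle j|-|j\rangle\langle j+1|\big)W_t\qquad\text{for } j\pi/2<t<(j+1)\pi/2,\quad 0\le j<n.
$$

The final unitary $W=W_T$ maps $|0\rangle\mapsto|n\rangle$ and $|j+1\rangle\mapsto-|j\rangle$ for $j<n$, and it fixes the other levels. Hence $\operatorname{tr}W=M-n-1$. At each time, $W_t^\dagger\dot W_t=|e_t\rangle\langle0|-|0\rangle\langle e_t|$ for some unit vector $|e_t\rangle\perp|0\rangle$.

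Take $L(t)=\sqrt\Gamma\,W_tPW_t^\dagger$, with no-jump propagator $K_t$. The contraction $Z_t=W_t^\dagger K_t$ satisfies

$$
\frac d{dt}\langle0|Z_t=\langle e_t|Z_t-\frac\Gamma2\langle0|Z_t,\qquad
\frac d{dt}\operatorname{tr}QZ_t=-\langle0|Z_t|e_t\rangle.
$$

Integrating these in turn gives

$$
\|\langle0|Z_t\|\le e^{-\Gamma t/2}+\frac2\Gamma,\qquad
|\operatorname{tr}QZ_T-(M-1)|\le\frac{2(T+1)}\Gamma. \tag{C1}
$$

Now set $M=d$ and $n=d-1$, and let $\Gamma\to\infty$. Every limit point of $Z_T$ is a contraction with $\langle0|Z=0$ and $\operatorname{tr}QZ=d-1$. It therefore equals $Q$.

Consequently, every limit point of the channel $W^\dagger\mathcal E_T(\cdot)W$ has Kraus operators $Q$ and $\{B_i\}$. Trace preservation and unitality require $\sum_iB_i^\dagger B_i=\sum_iB_iB_i^\dagger=P$, so each $B_i$ is proportional to $P$. Thus

$$
\mathcal E_T(\varphi)\to W(P\varphi P+Q\varphi Q)W^\dagger.
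$$

The Kraus operators $WP$ and $WQ$ are traceless. Hence $\mathcal F\to1/(d+1)$ and $\Sigma\to\mathbb Eh(x)=\Sigma_Z$. This proves Eq. (10) for $r\ge r_0$, as well as the claim following Eq. (11).

### 3. Fixed noise strength

The assumptions of Eq. (12) give $r^3\le\omega\le r\le1/8$. If $\omega=r^2/\bar\gamma$, Eq. (6) gives

$$
\Sigma\ge\omega\ln(1/2r)\ge\tfrac29\,\omega\ln(1/\omega).
$$

If $\omega=\min(r,1/d)$, then $\omega/3\le w(r)\le\omega$, and Eq. (10) gives

$$
\Sigma\ge\tfrac13\,\omega\ln(1/4\omega)\ge\tfrac19\,\omega\ln(1/\omega).
$$

This proves the lower bound. For the upper bound we distinguish two cases.

Suppose $r<1600\,\omega$. Dephase one qubit with $L\propto\sigma_z$ until its phase-flip probability is $p=(d+1)r/d\le3/16$. The error is $r$, and $\gamma=-r\ln(1-2p)/(2p)\le2r\le\bar\gamma$. Moreover, $\Sigma\le h(p)=O(\omega\ln(1/\omega))$.

Suppose instead that $r\ge1600\,\omega$, which forces $\omega\ge1/d$. Let $M$ be the largest power of two not exceeding $1/(200\,\omega)$. Then $M\le d$ and $rM\ge4$. Apply the moving-level protocol to $\log_2M$ of the qubits, with

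$$
n=\lceil6rM\rceil,\qquad \Gamma=2(T+1).
$$

We have $24\le n\le6.25\,rM\le M-1$. The noise strength obeys

$$
\gamma\le\Gamma T/M\le200\,r^2M\le r^2/\omega\le\bar\gamma.
$$

Let $\chi$ be the normalized Choi state of the channel on these qubits. Equation (C1) gives $|\operatorname{tr}Z_T|\ge M-3$. So $\chi$ has fidelity at least $1-6/M$ with the pure Choi state of $W$. The latter has fidelity $(\operatorname{tr}W/M)^2\le1-n/M$ with the Choi state of the identity.

The square root of the infidelity is a metric on states [14]. Hence the infidelity $\epsilon$ between $\chi$ and the Choi state of the identity satisfies

$$
\sqrt\epsilon\ge\sqrt{n/M}-\sqrt{6/M}\ge\tfrac12\sqrt{n/M}.
$$

The gate error is $d\epsilon/(d+1)\ge n/(6M)\ge r$, as required.

For a pure input, the output entropy equals that of the complementary channel. The average complementary output has the same nonzero spectrum as $\chi$. Concavity of entropy and Fano's inequality therefore give

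$$
\Sigma\le S(\chi)\le h(6/M)+(6/M)\ln M^2=O(\omega\ln(1/\omega)),
$$

since $M\ge32$ and $1/(400\,\omega)<M\le1/(200\,\omega)$. All implied constants are universal. ∎

**Lemma 3.** *If $q=1-p\in[0,1]$, then $h(p)\le pq\ln(4/pq)$.*

*Proof.* Direct substitution gives $h(p)+pq\ln(pq)=pq[\phi(p)+\phi(q)]$, where

$$
\phi(p)=\frac{p\ln p}{p-1}=\int_0^\infty\frac{p\,dt}{(t+p)(t+1)}.
$$

The integrand is concave in $p$. Hence $\phi(p)+\phi(q)\le2\phi(1/2)=\ln4$. ∎

## Appendix D: Proof of the exact relation (13) for a qubit

When $s_c=0$, each pair $L,L^\dagger$ can be replaced by two Hermitian jump operators without changing the generator. An input with Bloch vector $\mathbf n$ is then mapped to $B_t\mathbf n$, where $\dot B_t=-G_tB_t$. The matrix $G_t$ is a nonnegative combination of projectors $\mathbb 1-\mathbf e\mathbf e^{\mathsf T}$ with unit vectors $\mathbf e$. In particular, $B_t$ is a contraction.

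Put $u=\mathbb E\det\varrho_t=(3-\operatorname{tr}B^{\mathsf T}B)/12$. Since $r=(3-\operatorname{tr}B)/6$, we have

$$
\dot r=\tfrac16\operatorname{tr}GB,\qquad \dot u=\tfrac16\operatorname{tr}B^{\mathsf T}GB,\qquad \dot\gamma=\tfrac16\operatorname{tr}G.
$$

Cauchy–Schwarz gives $\dot r^2\le\dot\gamma\dot u$. Also,

$$
\operatorname{tr}[(\mathbb 1-\mathbf e\mathbf e^{\mathsf T})B]\ge\operatorname{tr}B-1=2(1-3r),
$$

so $\dot r\ge(1-3r)\dot\gamma$. It follows that $\dot u\ge(1-3r)\dot r$ while $r<1/3$, and $\dot u\ge0$ always. Since $r_0=1/3$ for a qubit, integration gives $u\ge w(r)$.

The matrix $B^{\mathsf T}B$ is the symmetric Bloch matrix of the unital channel $\mathcal E^\dagger\mathcal E$. In its eigenbasis $\{\mathbf e_j\}$, this is a Pauli channel with error probabilities $q_j\ge0$. Therefore

$$
\mathbb 1-B^{\mathsf T}B=2\sum_jq_j(\mathbb 1-\mathbf e_j\mathbf e_j^{\mathsf T}),\qquad \sum_jq_j=3u.
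$$

Thus $\det\varrho_\tau$ is a convex combination, with weights independent of $\mathbf n$, of the three variables $\frac32u[1-(\mathbf e_j\cdot\mathbf n)^2]$. Each $\mathbf e_j\cdot\mathbf n$ is uniformly distributed on $[-1,1]$.

The entropy of a qubit state is $g(\det\varrho)$, where

$$
g(y)=\int_0^\infty dt\,\ln\Big[1+\frac y{t(t+1)}\Big].
$$

This is checked by factorizing $t(t+1)+pq=(t+p)(t+q)$ and integrating (cf. Ref. [15]). The function $g$ is increasing and concave on $[0,\infty)$, so

$$
\Sigma\ge\int_0^1dz\,g\big(\tfrac32u(1-z^2)\big)\ge\int_0^1dz\,g\big(\tfrac32w(r)(1-z^2)\big).
$$

The right side is Eq. (13). The protocol of Appendix C 1 attains it for $r<1/3$, and that of Appendix C 2 approaches it for $r\ge1/3$. ∎
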